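# Schubert cycles and Chow groups of Fano schemes

Claude

*Autonomous unpublished manuscript*

Let $X\subset\mathbf P^n$ be defined by $s$ equations of degrees $\mathbf d=(d_1,\dots,d_s)$. Its Fano scheme $F=F_r(X)$ is the subscheme of the Grassmannian $G=G(r,\mathbf P^n)$ formed by the $r$-planes lying on $X$. Debarre and Manivel ([DM]) showed that for general $X$ it has the expected dimension $\delta$, and that it has the rational cohomology of $G$ in degrees below $\min\{\delta,n-2r-s\}$. They then asked how far the Chow groups of $F$ are those of $G$. We study this question in two ranges: when $\delta$ is small compared with $n$, and when $F$ is a Fano variety.

In §2 we prove that *in families, the range of the Lefschetz theorem of [DM] extends to $\min\{2\delta,\,n-2r-s\}$*. This is the analogue for Fano schemes of Nori's connectivity theorem ([N]). Nori's theorem and its effective forms ([P], [Na]) concern intersections of ample divisors of large degree. Here the bundle defining $F$ is not ample, and we assume nothing about the size of the degrees. The Hodge-theoretic step is Nori's. The new point is a vanishing theorem, which combines the weight estimate of [DM] with a Grassmannian version of an argument of Green ([G]). The corresponding Noether–Lefschetz problem for the Picard group was treated by Jiang ([J]).

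We deduce in §3 that if $X$ is very general and $2\delta\le n-2r-s$, *the Schubert classes of codimension at most $\delta$ remain linearly independent in the Chow ring of $F$*, although they satisfy many relations in cohomology. This gives explicit non-zero elements of the Griffiths groups, and determines the image of the Abel–Jacobi map modulo torsion. For lines on cubics, by contrast, the ring generated by the Schubert classes injects into cohomology ([FLV]).

In §4 we turn to cycles of small dimension, for arbitrary $X$ and in any characteristic. It is conjectured in [DM] that $F$ and $G$ have the same rational Chow groups of $l$-cycles when $n\ge\binom{\mathbf d+r+l}{r+l+1}$. We obtain a smaller bound, which for large $r$ is optimal and does not depend on $l$: *if $3\le d_i\le d$ and $r\ge5dl$, the Chow groups of $F$ are those of $G$ up to dimension $l$ exactly in the Fano range $n\ge\binom{\mathbf d+r}{r+1}$*. For $r=0$, the use of linear spaces in this problem goes back to [P], [L], [ELV] and [O]. The computation with correspondences is modelled on the convolution algebras of [CG].

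These results are partial. They say little about the values of $n$ between the two ranges, and they do not reach the bound, linear in $l$, that Hodge theory predicts for $X$ itself.

## 1. Notation

Let $V$ be a vector space of dimension $n+1$ over an algebraically closed field, which is $\mathbf C$ in §§2 and 3. Chow groups $A_*$, $A^*$ and singular cohomology have rational coefficients. An expression containing $\mathbf d$ is summed over the $d_i$. We put $R_0=0$ and

$$R_h=\binom{\mathbf d+h-1}{h-1},\qquad \rho_h=R_{h+1}-R_h=\binom{\mathbf d+h-1}{h}.$$

Thus $R_h$ is the dimension of $\operatorname{Sym}^{\mathbf d}$ of an $h$-dimensional space, and $\delta=(r+1)(n-r)-R_{r+1}$.

Let $S$ and $Q$ be the tautological subbundle and quotient bundle on $G$. We write $W=\operatorname{Sym}^{\mathbf d}V^*$ and $E=\operatorname{Sym}^{\mathbf d}S^*$, and define $M$ by

$$0\to M\to W\otimes\mathcal O_G\to E\to0 .$$

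The total space $\mathcal F\subset G\times W$ of $M$ is the universal Fano scheme. For a morphism $T\to W$, we set $\mathcal F_T=\mathcal F\times_WT$.

We use three known results.

**(1.1)** ([DM], §§2 and 3) Assume that all $d_i\ge2$ and $\mathbf d\ne(2)$. If $\delta\ge0$, then $F$ is non-empty for every $X$. For general $X$ it is then smooth of dimension $\delta$, with $\omega_F=\mathcal O_F(\rho_{r+1}-n-1)$. If $\delta<0$, it is empty for general $X$.

**(1.2)** ([DM], §3) Over $\mathbf C$, if $F$ is smooth of dimension $\delta$, then $H^i(G)\to H^i(F)$ is bijective for $i<\min\{\delta,n-2r-s\}$.

**(1.3)** (Bott, [B]) Let $\lambda\in\mathbf Z^{r+1}$ and $\mu\in\mathbf Z^{n-r}$ be non-increasing, and let $\Sigma$ denote Schur functors. Consider the sequence $(\lambda,\mu)-(1,2,\dots,n+1)$. If two entries coincide, $\Sigma_\lambda S^*\otimes\Sigma_\mu Q^*$ is acyclic. Otherwise its cohomology is concentrated in one degree, the number of pairs of entries that are in increasing order.

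In particular, $\Sigma_\lambda S$ can have cohomology only in a degree $h(n-r)$ with $0\le h\le r+1$, and then $\lambda_x\le h$ for all $x>h$.

## 2. Cohomology of the universal family

In §§2 and 3 we assume $r\ge1$ and $\delta\ge0$, and we put

$$\nu=\min\{2\delta,\ n-2r-s\}.$$

**Theorem 2.1.** *For every smooth morphism of varieties $T\to W$, the restriction*

$$H^i(G\times T)\longrightarrow H^i(\mathcal F_T)$$

*is bijective for $i<\nu$ and injective for $i=\nu$.*

We may assume $n-2r-s\ge0$. Let $N_b$ be the kernel of $\bigwedge^bW^*\otimes\mathcal O_G\to\bigwedge^bM^*$. The theorem rests on the following statement.

**Proposition 2.2.** *Let $a,b,q\ge0$, with $q\le\delta$ and $b+q\le n-2r-s$. Then*

a) $H^q(G,\Omega_G^a\otimes N_b)=0$;

b) $H^{q+i-1}\bigl(G,\Omega^a_G\otimes\bigwedge^bM^*\otimes\bigwedge^iE^*\bigr)=0$ *for $1\le i\le R_{r+1}$.*

Following [DM], set

$$\varphi(h)=h(n-r)-h(r+1-h)-R_h ,$$

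so that $\varphi(1)=n-2r-s$ and $\varphi(r+1)=\delta$.

**Lemma 2.3.** *One has $\varphi(h)\ge\varphi(1)$ for $1\le h\le r$.*

*Proof.* The function $R_h/h=\sum_i(h+1)\cdots(h+d_i-1)/d_i!$ is convex, so $\varphi(h)/h$ is concave. It is non-negative at $h=r+1$. Hence

$$\varphi(h)\ge\frac{h(r+1-h)}{r}\,\varphi(1)\ge\varphi(1).\qquad\blacksquare$$

The next lemma is a variant of the vanishing theorem of [DM], in which the top degree is set aside.

**Lemma 2.4.** *Assume that $i+t\ge1$ and*

$$H^m\bigl(G,\Omega^a_G\otimes\textstyle\bigwedge^iE^*\otimes\operatorname{Sym}^tE^*\bigr)\neq0 .$$

*Then $m=\dim G$ or $m\ge i+\varphi(1)$.*

*Proof.* The exact sequence $0\to\Omega^1_G\to V^*\otimes S\to S^*\otimes S\to0$ gives a right resolution of $\Omega_G^a$. So for some $u$ with $0\le u\le a$, an irreducible summand $\Sigma_\lambda S$ of

$$\textstyle\bigwedge^{a-u}(V^*\otimes S)\otimes\operatorname{Sym}^u(S^*\otimes S)\otimes\bigwedge^iE^*\otimes\operatorname{Sym}^tE^*$$

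has cohomology in degree $m-u$. By (1.3), $m-u=h(n-r)$ for some $h$, and $\lambda_x\le h$ for $x>h$. The sum of the $\lambda_x$ is positive, so $h\neq0$. If $h=r+1$, then $m=\dim G$.

Suppose that $1\le h\le r$. The sequence $\lambda$ is a sum of weights of the four factors. A weight of $\bigwedge^iE^*$ comes from $i$ distinct elements of the monomial basis, and at most $R_h$ of these involve only the first $h$ variables. So this factor contributes at least $i-R_h$ to $\sum_{x>h}\lambda_x$. The second factor contributes at least $-u$, and the other two at least $0$. Therefore

$$i-R_h-u\le h(r+1-h),$$

that is, $m\ge i+\varphi(h)$. We conclude by Lemma 2.3. $\blacksquare$

**Lemma 2.5.** *Let $c\ge0$, and let $\mathcal U$ be a direct sum of bundles $\Sigma_\lambda S^*$ with $\lambda_{r+1}\ge c$. Then*

$$H^y\bigl(G,\mathcal U\otimes\textstyle\bigwedge^aT_G\otimes\bigwedge^bM\bigr)=0\qquad\text{for }y\ge\max\{1,b-c\}.$$

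*Proof.* The Koszul complexes

$$\cdots\to\textstyle\bigwedge^2Q^*\otimes\operatorname{Sym}^{d_i-2}V^*\to Q^*\otimes\operatorname{Sym}^{d_i-1}V^*\to\operatorname{Sym}^{d_i}V^*\otimes\mathcal O_G\to\operatorname{Sym}^{d_i}S^*\to0$$

give a left resolution of $M$ whose $z$-th term is a sum of copies of $\bigwedge^{z+1}Q^*$. Hence $M^{\otimes b}$ has a left resolution whose $z$-th term is a sum of direct summands of $(Q^*)^{\otimes(b+z)}$. Moreover, $\bigwedge^bM$ is a direct summand of $M^{\otimes b}$.

If the group in the statement is non-zero, then for some $z\ge0$ a summand $\Sigma_\lambda S^*\otimes\Sigma_\mu Q^*$ of

$$\mathcal U\otimes(S^*\otimes Q)^{\otimes a}\otimes(Q^*)^{\otimes(b+z)}$$

has cohomology in degree $y+z\ge1$. All $\lambda_x$ are at least $c$, and the positive entries of $\mu$ have sum at most $b+z$.

Let $m_v$ be the number of indices $x$ with $\lambda_x-x<\mu_v-(r+1)-v$. By (1.3), $\sum_vm_v=y+z$. If $m_v\ge1$, this inequality holds for $x=r+2-m_v$, whence $\mu_v\ge c+m_v+1$. Summing over these $v$ gives $b+z\ge y+z+c+1$, which contradicts $y\ge b-c$. $\blacksquare$

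*Proof of Proposition 2.2.* There is an exact complex

$$0\to\operatorname{Sym}^bE^*\to\cdots\to\textstyle\bigwedge^{b-1}W^*\otimes E^*\to\bigwedge^bW^*\otimes\mathcal O_G\to\bigwedge^bM^*\to0 .$$

If the group in a) is non-zero, so is $H^{q+t-1}(G,\Omega_G^a\otimes\operatorname{Sym}^tE^*)$ for some $t$ with $1\le t\le b$. Since $q+t-1<\varphi(1)\le\dim G$, this contradicts Lemma 2.4.

Suppose that the group in b) is non-zero. Then $\Omega^a_G\otimes\bigwedge^iE^*\otimes\operatorname{Sym}^tE^*$ has cohomology in degree $q+i-1+t$, for some $t$ with $0\le t\le b$. This degree is less than $i+\varphi(1)$, so it equals $\dim G$ by Lemma 2.4. The integer

$$y=\dim G-(q+i-1)=(\delta-q)+(R_{r+1}-i)+1$$

therefore satisfies $1\le y\le b$. By Serre duality,

$$H^y\bigl(G,\omega_G\otimes\textstyle\bigwedge^iE\otimes\bigwedge^aT_G\otimes\bigwedge^bM\bigr)\ne0 .$$

Among $i$ distinct elements of the monomial basis, at least $i-R_r$ involve the last variable. As $\omega_G=(\det S^*)^{-n-1}$, every summand $\Sigma_\lambda S^*$ of $\omega_G\otimes\bigwedge^iE$ satisfies

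$$\lambda_{r+1}\ \ge\ i-R_r-n-1\ =\ \varphi(r)-q-y\ \ge\ b-y,$$

the last step by Lemma 2.3. Lemma 2.5, applied with $c=b-y\ge0$, gives a contradiction. $\blacksquare$

*Proof of Theorem 2.1.* We follow [N]. Put $A=G\times T$ and $B=\mathcal F_T$. We must show that $H^i(A,B)=0$ for $i\le\nu$. By the spectral sequence of a finite affine covering, we may assume that $T$ is affine. Let $\Omega^p_{A,B}$ be the kernel of $\Omega^p_A\to\Omega^p_B$. We claim that

$$H^q(A,\Omega^p_{A,B})=0\qquad\text{for }q\le\delta,\quad p+q\le n-2r-s. \tag{2.6}$$

Both $A$ and $B$ are smooth over $G$. Their relative cotangent bundles are extensions of $\Omega^1_{T/W}$ by $W^*$ and by $M^*$ respectively. So $\Omega^p_{A,B}$ has a filtration with quotients

$$\Omega_G^a\otimes\Omega^{p-a-b}_{T/W}\otimes\operatorname{Ker}\bigl(\textstyle\bigwedge^bW^*\otimes\mathcal O_A\to\bigwedge^bM^*\otimes\mathcal O_B\bigr).$$

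The kernel here is an extension of $\bigwedge^bM^*\otimes\mathcal I_B$ by $N_b\otimes\mathcal O_A$. The ideal $\mathcal I_B$ has a Koszul resolution by the $\bigwedge^iE^*\otimes\mathcal O_A$, with $i\ge1$. Proposition 2.2 and the Künneth formula now give (2.6).

Fix $i\le\nu$ and put $p_0=\lfloor i/2\rfloor$. Since $i-p_0\le\delta$, we obtain $\mathbb H^i(A,\Omega_{A,B}^{\ge p_0})=0$ from (2.6). The step $\operatorname{Fil}^{p_0}$ of the Hodge filtration on $H^i(A,B;\mathbf C)$ is computed by logarithmic forms of degree at least $p_0$ on compactifications. It is therefore contained in the image of this hypercohomology group, and so vanishes.

On the other hand, $A$ and $B$ are smooth, so the weights of $H^i(A,B)$ are at least $i-1$. By Hodge symmetry, a non-zero mixed Hodge structure with such weights has $\operatorname{Fil}^{p_0}\neq0$. Hence $H^i(A,B)=0$. $\blacksquare$

## 3. Independence of Schubert cycles

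Assume that all $d_i\ge2$ and $\mathbf d\ne(2)$. We call $X$ very general if the coefficients of its equations are algebraically independent over $\mathbf Q$. Any finite collection of cycles and equivalences on $F$ then spreads out over a connected variety $T$, smooth over $W$, such that $\mathcal F_T\to T$ is smooth.

Let $p(j)$ be the number of partitions of $j$ into at most $r+1$ parts. It is the dimension of $A^j(G)$ when $j\le n-r$.

**Theorem 3.1.** *Let $X$ be very general.*

a) *The restriction $A^j(G)\to A^j(F)$ is injective for $2j\le\nu$.*

b) *For $2j<\nu$, it remains injective modulo algebraic equivalence.*

*Proof.* Let $\alpha\in A^j(G)=H^{2j}(G)$. If $\alpha$ vanishes in $A^j(F)$, it vanishes in $A^j(\mathcal F_T)$ for a suitable $T$, hence in $H^{2j}(\mathcal F_T)$. Theorem 2.1 gives $\alpha=0$.

Suppose next that $\alpha|_F$ is algebraically trivial. Spreading out yields a smooth family of connected curves $C\to T$, two sections $t_0$ and $t_1$, and a cycle $Z$ on $\mathcal F_C$ such that $\alpha=t_1^*Z-t_0^*Z$ on $\mathcal F_T$. The morphism $C\to W$ is smooth and $2j<\nu$, so the class of $Z$ comes from some $\zeta\in H^{2j}(G\times C)$. By injectivity, $\alpha=t_1^*\zeta-t_0^*\zeta$ in $H^{2j}(G\times T)$. Restrict to a point of $T$. Since the fibre of $C$ is connected, we get $\alpha=0$. $\blacksquare$

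**Corollary 3.2.** *Let $X$ be very general and $\delta<2j<\nu$.*

a) *The Griffiths group of codimension $j$ cycles on $F$ has rank at least $p(j)-p(\delta-j)$. If $2j>\delta+1$, the corresponding intermediate Jacobian is zero.*

b) *If $2j=\delta+1$, the image of the Abel–Jacobi map has rank exactly $p(j)-p(j-1)$. It is spanned over $\mathbf Q$ by the images of homologically trivial combinations of Schubert cycles.*

*Proof.* By (1.2) and the hard Lefschetz theorem, $H^{2j}(F)$ is a quotient of $H^{2j}(G)$ of dimension $p(\delta-j)$, and $F$ has no odd cohomology outside degree $\delta$. So a) follows from Theorem 3.1.

For b), let $\mathbb V$ be the local system on $T$ with fibre $H^\delta(F)$, and let $L^\bullet$ be the Leray filtration. The Leray spectral sequence degenerates. Theorem 2.1 and (1.2) therefore give

$$H^0(T,\mathbb V)=0,\qquad H^{2j}(\mathcal F_T)/L^2\simeq H^{2j}(G).$$

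Hence $H^1(T,\mathbb V)=L^1/L^2$ is the kernel of $H^{2j}(G)\to H^{2j}(F)$, for every $T$. When $H^0(T,\mathbb V)=0$, the normal function of a family of cycles is torsion if and only if its class in $H^1(T,\mathbb V)$ is zero (see [S]). This proves b). $\blacksquare$

**Examples 3.3.** 1) The lines on a very general hypersurface of degree $9$ in $\mathbf P^7$ form a surface. On it, the zero-cycles $\sigma_2$ and $\sigma_{1,1}$ are linearly independent.

2) The $11$-planes on a very general cubic in $\mathbf P^{42}$ form a variety of dimension $8$, and $\nu=16$. Its Schubert zero-cycles span a space of dimension $22$. Its Griffiths groups of cycles of dimensions $1$, $2$, $3$ have ranks at least $14$, $9$, $4$.

**Remark 3.4.** Theorem 3.1 needs a restriction of the form $j=O(n)$. A general $\mathbf P^{s-1}$ does not meet $X$, so the special Schubert class of codimension $n-r-s+1$ vanishes on $F$. By analogy with Nori's conjecture, one expects $A^j(G)\to A^j(F)$ to be surjective for $2j<\nu$. We do not prove this.

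## 4. Cycles of small dimension

In this section the characteristic is arbitrary, $r\ge0$, all $d_i\ge2$, and $\mathbf d\neq(2)$. Nothing is assumed about the smoothness or the dimension of $X$ and $F$.

**Theorem 4.1.** *Let $l\ge0$. For $1\le j\le r+1$, put $m_j=r+2-j+\lfloor l/j\rfloor$, and assume that*

$$n\ \ge\ m_j-1+\frac{R_{j+m_j}-R_j}{m_j}\qquad\text{for all these }j. \tag{$*$}$$

*Then, for every $X$ defined by equations of degrees $\mathbf d$, the map $A_i(F)\to A_i(G)$ is bijective for $i\le l$.*

**Corollary 4.2.** *Assume that $3\le d_i\le d$ for all $i$, and that $r\ge5dl$. If $n\ge\binom{\mathbf d+r}{r+1}$, then $A_i(F)\to A_i(G)$ is bijective for all $i\le l$ and all $X$. If $n<\binom{\mathbf d+r}{r+1}$, this fails for a general complex $X$.*

*Proof of the corollary.* Put $k=j+m_j-1=r+1+\lfloor l/j\rfloor$. The right side of $(*)$ is $k-j$ plus the mean of $\rho_j,\dots,\rho_k$. Since $\rho_{h+1}-\rho_h\ge2$, it is at most $\rho_k$. This settles the case $j>l$, where $k=r+1$.

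Now let $1\le j\le l$, so that $r\ge15\,l$. Since $\rho_h$ is convex and increasing, the right side of $(*)$ is at most

$$r+l+\tfrac12(\rho_l+\rho_{r+1+l}).$$

From $\rho_h=\sum_i(h+1)\cdots(h+d_i-1)/(d_i-1)!$ we get

$$\rho_{r+1+l}\le e^{1/5}\rho_{r+1}\le\tfrac54\rho_{r+1},\qquad \rho_l\le\tfrac14\rho_{r+1},\qquad r+l\le\tfrac14\rho_{r+1}.$$

So $(*)$ holds as soon as $n\ge\rho_{r+1}$.

Conversely, let $n<\rho_{r+1}$ and let $X$ be general over $\mathbf C$. By (1.1) there are three cases. The scheme $F$ may be empty. It may be finite and reduced, and then its length is divisible by $d_1$, because the top Chern class of $E$ is. Otherwise it is smooth of positive dimension, with $H^0(F,\omega_F)\ne0$. In every case $A_0(F)\not\simeq\mathbf Q$, in the last one by the theorem of Mumford and Roitman. $\blacksquare$

To prove the theorem, we compare the Fano schemes of $X$ for all values of $r$. Let $G_j$ be the Grassmannian of $j$-dimensional vector subspaces of $V$, with tautological bundle $S_j$, and let $E_j=\operatorname{Sym}^{\mathbf d}S_j^*$. Put $Y_j=F_{j-1}(X)\subset G_j$, with $Y_0$ a point. The universal scheme $\mathcal Y_j\subset G_j\times W$ is a smooth variety, proper over $W$.

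Classes in $A_*(\mathcal Y_i\times_W\mathcal Y_j)$ compose as relative correspondences ([CH]). They act on the Chow groups of every fibre, since a cycle on a fibre is a relative correspondence from a point of $W$.

For $i\le j$, let $\mathcal Y_{i,j}\subset\mathcal Y_i\times_W\mathcal Y_j$ be the smooth variety of triples $(B,A,\mathbf f)$ with $B\subset A$ and $\mathbf f|_A=0$. Let $p_i$ and $p_j$ be its projections, and let $K_{i,j}=\operatorname{Ker}(E_j\to E_i)$. Then $p_j$ is a Grassmann bundle, while $\mathcal Y_{i,j}$ is the zero scheme of a regular section of $K_{i,j}$ on a Grassmann bundle over $\mathcal Y_i$.

A class $\gamma$ on the variety of flags $B\subset A$ gives a correspondence $\gamma\cap[\mathcal Y_{i,j}]$ in each direction. We write

$$D_\gamma:A_*(Y_j)\to A_*(Y_i),\qquad U_\gamma:A_*(Y_i)\to A_*(Y_j).$$

One has $D_\gamma z=p_{i*}(\gamma\cap p_j^*z)$, so $D_\gamma$ raises dimension by at most $i(j-i)$. On the fibre over $\mathbf f=0$, where $Y_j=G_j$, one has

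$$U_\gamma z=p_{j*}\bigl(\gamma\, c_{\rm top}(K_{i,j})\cap p_i^*z\bigr).$$

**Lemma 4.3.** *Let $j,m\ge1$ be such that $\epsilon=m(n+1-m)-R_{j+m}+R_j$ is non-negative. Put $\alpha=c_1\bigl((S_{j+m}/S_j)^*\bigr)^\epsilon$. Then $U_\alpha:A_*(Y_j)\to A_*(Y_{j+m})$ lowers dimension by $jm$, and in $A_*(\mathcal Y_j\times_W\mathcal Y_j)$ one has*

$$D_1U_\alpha=c\,\Delta+\sum U_{\gamma'}D_\gamma . \tag{4.4}$$

*Here $\Delta$ is the diagonal, $c$ is a non-zero number, and each term of the sum passes through some $\mathcal Y_i$ with $i<j$.*

*Proof.* Since $\rho_h\ge h+1$, the hypothesis implies $j+m\le n$. The operator $U_1$ changes dimension by $m(n+1-j-m)-R_{j+m}+R_j=\epsilon-jm$. This proves the first assertion. It also shows that $D_1U_\alpha$ has the same dimension as $\Delta$.

Fix a subspace $A_0\in G_j$. Let $\mathbf G_m$ act on $V$ with weight $0$ on $A_0$ and weight $1$ on a complement. We prove (4.4) in equivariant Chow groups ([EG]). Forgetting the action then gives the lemma.

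*Existence of the relation.* Let $Z_i\subset\mathcal Y_j\times_W\mathcal Y_j$ be the closed set of $(A,A',\mathbf f)$ with $\dim(A\cap A')\ge i$. A composite $U_{\gamma'}D_\gamma$ through $\mathcal Y_i$ is defined as a class on $Z_i$.

If $A\cap A'=B$ has dimension $i$, the conditions $\mathbf f|_A=\mathbf f|_{A'}=0$ have codimension $2R_j-R_i$ in $W$, as one sees in a monomial basis. So $Z_i\smallsetminus Z_{i+1}$ is a vector bundle over an open subset of the variety of triples $(B,A,A')$ with $B\subset A\cap A'$. Over this open subset the intersection defining $U_{\gamma'}D_\gamma$ is transverse, and the composite restricts to $\gamma\gamma'\cap[Z_i\smallsetminus Z_{i+1}]$.

The variety of triples is a fibre product of two Grassmann bundles over $G_i$, so its Chow ring is spanned by the products $\gamma\gamma'$. The composites through $\mathcal Y_i$ therefore span $A_*(Z_i\smallsetminus Z_{i+1})$. Apply the localization sequence successively for $i=0,\dots,j-1$. After subtracting such composites from $D_1U_\alpha$, we are left with a class on $Z_j=\Delta$. By dimension, it is a numerical multiple $c\Delta$.

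*Computation of $c$.* Let (4.4) act on the fibre over $0\in W$. We apply it to the class $[A_0]$ of the fixed point, and restrict the result to that point.

The term $c\Delta$ gives $c\cdot c_{\rm top}(A_0^*\otimes V/A_0)$. This equivariant Chern class is non-zero, because all its weights equal $1$.

For $i<j$, the restriction to $A_0$ of any class $U_{\gamma'}\xi$ is an integral over the Grassmannian of $i$-dimensional subspaces of $A_0$, and the integrand is a multiple of $c_{\rm top}(K_{i,j})$. On this Grassmannian, the group acts trivially on $K_{i,j}$. The rank $R_j-R_i$ of this bundle exceeds the dimension $i(j-i)$, so its top Chern class vanishes. Hence the sum in (4.4) contributes nothing.

For the left side, let $\Gamma\subset G_{j+m}$ be the Grassmannian of subspaces $P\supset A_0$, and let $\bar S=P/A_0$ be its tautological bundle. Its normal bundle is $A_0^*\otimes V/P$. By the self-intersection formula, the left side gives

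$$\int_\Gamma\alpha\;c_{\rm top}(K_{j,j+m})\;c_{\rm top}(A_0^*\otimes V/P).$$

On $\Gamma$, the bundle $K_{j,j+m}$ is the sum of the bundles $\operatorname{Sym}^{d_i-t}A_0^*\otimes\operatorname{Sym}^t\bar S^*$ with $1\le t\le d_i$. It contains at least $j$ copies of $\bar S^*$. Let $\mathcal N$ be what remains after removing $j$ of them. Since

$$c_{\rm top}(\bar S^*)^j\,c_{\rm top}(A_0^*\otimes V/P)=(-1)^{jm}\,c_{\rm top}(A_0^*\otimes V/A_0),$$

we obtain

$$c=(-1)^{jm}\int_\Gamma c_1(\bar S^*)^\epsilon\,c_{\rm top}(\mathcal N).$$

As $\epsilon=\dim\Gamma-\operatorname{rank}\mathcal N$, this is an ordinary intersection number.

The bundle $\mathcal N$ is a sum of symmetric powers of $\bar S^*$. So the zero scheme of a general section is a Fano scheme of $(m-1)$-planes, of expected dimension $\epsilon\ge0$. Once its linear equations are eliminated, its multidegree contains $\mathbf d$, hence differs from $(2)$. By (1.1) it is non-empty of dimension $\epsilon$. The integral is its Plücker degree, so $c\ne0$. $\blacksquare$

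*Proof of Theorem 4.1.* Let $z$ be a cycle of dimension at most $l$ on $F=Y_{r+1}$ whose class on $G$ is zero. We show by induction on $j\le r+1$ that $D_\gamma z=0$ in $A_*(Y_j)$ for all $\gamma$. For $j=r+1$, this says that $z=0$.

For $j=0$, the class $D_\gamma z$ is the intersection number of $z$ with a class on $G$, so it vanishes.

Let $j\ge1$ and put $z'=D_\gamma z\in A_*(Y_j)$. By the projection formula, a composite of two operators $D$ is again an operator $D$. By induction, $z'$ is therefore killed by every operator $D$ with values in some $A_*(Y_i)$, $i<j$. Condition $(*)$ says that Lemma 4.3 applies with $m=m_j$, and so

$$c\,z'=D_1U_\alpha z'.$$

The dimension of $z'$ is at most $l+j(r+1-j)$, which is less than $jm_j$. Hence $U_\alpha z'$ has negative dimension, and $z'=0$. This proves injectivity.

For $j=1$ we have $m_1=r+l+1$, and $(*)$ gives

$$m_1(n+1-m_1)\ge R_{m_1+1}-s\ge R_{m_1}.$$

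By (1.1), $X$ contains an $(r+l)$-plane $\Lambda$. As observed in [DM], every Schubert class of dimension at most $l$ has a representative in $G(r,\Lambda)\subset F$. This proves surjectivity. $\blacksquare$

**Remarks 4.5.** 1) The first estimate in the proof of Corollary 4.2 holds for all the multidegrees of this section. It shows that the right side of $(*)$ never exceeds $\rho_{r+l+1}$, the bound proposed in [DM]. The difference can be large. For $7$-planes on a cubic and $l=3$, that bound is $n\ge78$. Condition $(*)$ holds for $n\ge45$, which is the whole Fano range.

2) The index $j=1$ in $(*)$ accounts for the cycles that $z$ sweeps out on $X$. For $r=0$ it is the only index, and for a hypersurface of fixed degree $d$ the resulting bound has order $l^{d-1}$. The method gives no improvement on this order.

## References

[B] R. Bott: *Homogeneous vector bundles*, Ann. of Math. **66** (1957), 203–248.

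[CG] N. Chriss, V. Ginzburg: Representation Theory and Complex Geometry, Birkhäuser, 1997.

[CH] A. Corti, M. Hanamura: *Motivic decomposition and intersection Chow groups, I*, Duke Math. J. **103** (2000), 459–522.

[DM] O. Debarre, L. Manivel: *Schémas de Fano*, arXiv preprint, November 1996. Section numbers refer to this version. See also *Sur la variété des espaces linéaires contenus dans une intersection complète*, Math. Ann. **312** (1998), 549–574.

[EG] D. Edidin, W. Graham: *Equivariant intersection theory*, Invent. Math. **131** (1998), 595–634.

[ELV] H. Esnault, M. Levine, E. Viehweg: *Chow groups of projective varieties of very small degree*, Duke Math. J. **87** (1997), 29–58.

[FLV] L. Fu, R. Laterveer, C. Vial: *The generalized Franchetta conjecture for some hyper-Kähler varieties, II*, J. Éc. polytech. Math. **8** (2021), 1065–1097.

[G] M. Green: *Koszul cohomology and the geometry of projective varieties, II*, J. Differential Geom. **20** (1984), 279–289.

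[J] Z. Jiang: *A Noether–Lefschetz theorem for varieties of $r$-planes in complete intersections*, Nagoya Math. J. **206** (2012), 39–66.

[L] J. Lewis: *Cylinder homomorphisms and Chow groups*, Math. Nachr. **160** (1993), 205–221.

[Na] J. Nagel: *Effective bounds for Hodge-theoretic connectivity*, J. Algebraic Geom. **11** (2002), 1–32.

[N] M. Nori: *Algebraic cycles and Hodge theoretic connectivity*, Invent. Math. **111** (1993), 349–373.

[O] A. Otwinowska: *Remarques sur les groupes de Chow des hypersurfaces de petit degré*, C. R. Acad. Sci. Paris **329** (1999), 51–56.

[P] K. Paranjape: *Cohomological and cycle-theoretic connectivity*, Ann. of Math. **139** (1994), 641–660.

[S] M. Saito: *Admissible normal functions*, J. Algebraic Geom. **5** (1996), 235–276.
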